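\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\lin}[1]{\langle #1\rangle}
\newcommand{\tO}{\mathrm O}
\newcommand{\tU}{\mathrm U}
\newcommand{\tS}{\mathrm{Sp}}
\DeclareMathOperator{\GL}{GL}
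\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\diag}{diag}

\title{Non-archimedean corners processes in all symmetry classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the joint law of the congruence classes of all top-left corners of a Haar-distributed symmetric, alternating, Hermitian or quaternionic matrix over a non-archimedean local field (of characteristic not $2$ in the symmetric case). In odd residue characteristic, and in any characteristic for alternating, unramified Hermitian and quaternionic Hermitian matrices, this law is a single product of explicit nonnegative factors. This gives the non-archimedean GOE and GSE corners processes, replaces the signed Hall-Littlewood sum of Shen and Van Peski by a product, and removes their assumption on the characteristic. In the remaining dyadic cases each transition probability is a product of matrices of bounded size, $4\times4$ for symmetric matrices over $\Z_2$. For symmetric matrices, the singular numbers of two consecutive corners have a law depending only on the residue field, while those of three corners detect the valuation of $2$.
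\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preface.}
The eigenvalues of the nested corners of a Gaussian symmetric, Hermitian or quaternionic matrix form the GOE, GUE and GSE corners processes. Each has a joint density which is a simple product. The purpose of this paper is to find the corresponding laws over a non-archimedean local field, where Gaussian entries are replaced by Haar-distributed integers of the field.

Shen and Van Peski \cite[Theorem 1.2]{SVP} did this for two symmetry classes, alternating and unramified Hermitian, over fields of characteristic zero. Using modules over the spherical Hecke algebra, they obtained a Hall-Littlewood process in the first case, and in the second a sum of Hall-Littlewood weights of both signs over auxiliary partitions. They raised three further problems: to treat other symmetry classes, to allow positive characteristic, and to find a more explicit formula or a sampling algorithm in the Hermitian case.

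Two recent works study corners of symmetric matrices. Lvov \cite{Lvov} proved that over $\Z_p$ their cokernels, with the natural pairings, form a reversible Markov chain. He described one step of it as a random construction on groups with pairings, without evaluating the transition probabilities. Shen \cite{Shen} proved that the joint law of the outermost corners is asymptotically the same for a wide range of entry distributions, so the Haar model is the universal one. The law of a \emph{single} Haar matrix is well understood, see \cite{CKLPW,Kov} for symmetric, \cite{BKLPR} for alternating and \cite{Lee} for Hermitian matrices. Up to volumes of orbits, the transition probabilities are primitive representation densities in corank one. General formulas for representation densities, such as that of Sato and Hironaka \cite{SH}, are large sums with signs, and we do not know of an earlier product formula for these probabilities.

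We solve the three problems together. The method is to absorb a new row and column into the Jordan blocks of the matrix one block at a time. Only a bounded amount of information passes from each block to the next, so the corners process is a stochastic vertex model. Apart from some dyadic cases, Witt cancellation shows that the matrices before and after a step determine this information, and this is why the answer has only one term.

Several ingredients have precedents. Revealing a Haar matrix one valuation at a time goes back at least to Evans \cite{Evans}. A sampling algorithm for Hall-Littlewood dynamics of $p$-adic matrices appears in \cite{VP}, and vertex models for Hall-Littlewood processes in \cite{BBW}. In the dyadic cases we classify forms by Gauss sums, an idea of Minkowski developed by O'Meara \cite{OM57}, Jacobowitz \cite{Jac68} and Kawauchi--Kojima \cite{KK}.

\subsection{Random matrix set-up.}
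Let $F$ be a non-archimedean local field of any characteristic, with residue field of order $q$, and put $t=1/q$. Let $D$ be $F$, a separable quadratic extension of $F$, or the quaternion division algebra over $F$, with standard conjugation $a\mapsto\bar a$. Write $\cO$ for its valuation ring, $\fp=\pi\cO$ for the maximal ideal, $\F=\cO/\fp$ and $r=1/|\F|$. The valuation $v$ has $v(\pi)=1$, and the valuation of a matrix is the least valuation of an entry. For quaternions we choose $\pi$ with $\bar\pi=-\pi$ and $\pi^2\in F$.

A \emph{symmetry class} consists of $D$, an involution $*$ and a sign $\eps$ from the following table, whose nine entries are explained below.
\[
\begin{array}{l|l|l|c|c}
&D&a^*&\eps=1&\eps=-1\\ \hline
\text{symmetric, alternating}&F&a&(\tO,\tO)&(\tS,\tS)\\
\text{unramified Hermitian}&\text{unramified}&\bar a&(\tU,\tU)&\\
\text{ramified (skew-)Hermitian}&\text{ramified}&\bar a&(\tO,\tS)&(\tS,\tO)\\
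\text{quaternionic (skew-)Hermitian}&\text{quaternions}&\bar a&(\tU,\tS)&(\tU,\tO)\\
\text{twisted quaternionic}&\text{quaternions}&\pi^{-1}\bar a\pi&(\tO,\tU)&(\tS,\tU)
\end{array}
\]
Put $\Tr(a)=a+\eps a^*$, $\Lambda=\Tr(D)$ and $\Lambda^k=\Lambda\cap\fp^k$. A \emph{form} is a square matrix $A$ over $D$ with $A=\eps A^*$ and diagonal entries in $\Lambda$, where $A^*$ is the conjugate transpose. The diagonal condition is automatic unless $\operatorname{char}F=2$. In that case it makes $(\tO,\tO)$, $(\tU,\tO)$ and $(\tO,\tU)$ duplicates of other entries, and we delete them (see Appendix \ref{app}). Call a class \emph{wild} if $q$ is even and its entry contains $\tO$, and \emph{tame} otherwise.

Let $H_n$ be the compact group of $n\times n$ forms with entries in $\cO$. Throughout, $A_n$ is Haar-distributed on $H_n$ and $A_1,\ldots,A_n$ are its top-left corners.

Write $A\cong g^*Ag$ for $g\in\GL_n(\cO)$, and $\perp$ for block sum. A form in $\pi^k\GL_m(\cO)$ is \emph{modular of level $k$}, or \emph{$k$-modular}. Each $A\in H_n$ has a Jordan splitting
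\begin{equation}\label{eq:jordan}
A\cong B_0\perp B_1\perp\cdots\perp0
\end{equation}
with $B_k$ a $k$-modular form of some size $m_k(A)\ge0$. The \emph{singular numbers} $\SN(A)$ consist of $m_k(A)$ copies of each $k$, with $\infty$ for the zero block. Let $n_k(A)$ be the number of them which are at least $k$.

In a tame class, choose $\pi$ with $\pi^2\in F$ and $\pi^*=\delta\pi$, $\delta=\pm1$, taking $\pi\in F$ if $D$ is $F$ or unramified. The \emph{residue form} $X_k(A)$ is the reduction of $\delta^{\lfloor k/2\rfloor}\pi^{-k}B_k$ modulo $\fp$. It is a nondegenerate form over $\F$ which is symmetric (type $\tO$), Hermitian or skew-Hermitian (type $\tU$), or alternating (type $\tS$). The table lists the types for even and odd $k$. The isometry classes of the $X_k(A)$ classify $A\in H_n$ up to congruence. So a congruence class is a list of singular numbers together with one sign for each nonzero block of type $\tO$, much as the eigenvalues of a real symmetric matrix are singular values with signs.

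For a fixed $A\in H_n$ let
\[
A^+=N(A,w,s):=\begin{pmatrix}A&w\\ \eps w^*&s\end{pmatrix},\qquad K(A,A')=\bP(A^+\cong A'),
\]
with $(w,s)$ Haar on $\cO^n\times\Lambda^0$. Since $g^*w$ has the law of $w$, the number $K(A,A')$ depends only on congruence classes. Hence for any $M_j\in H_j$, with $M_0$ empty,
\begin{equation}\label{eq:markov}
\bP(A_1\cong M_1,\ldots,A_n\cong M_n)=\prod_{j=1}^nK(M_{j-1},M_j).
\end{equation}
The problem is to compute $K$.

\subsection{Vertex weights and corners processes.}
Fix a tame class and one of its types. Let $\bar\Lambda\subset\F$ be the set of possible diagonal entries of a form of that type; it has $|\F|$, $q$ or $1$ elements in types $\tO,\tU,\tS$. A \emph{label} is the isometry class of the zero space $0$, a line $\lin a$ with $a\in\bar\Lambda\setminus\{0\}$, or the hyperbolic plane $\HH$. We set $\lin0=0$.

\begin{defi}\label{def:rule}
Given a nondegenerate form $U$ on $\F^m$, an integer $c\ge0$ and a label $h$, sample a label $h'$ as follows. Choose $(\xi,y)$ uniformly in $\F^m\times\F^c$, conditioned to be nonzero if $h=\HH$. Let $a$ be an independent uniform element of $\bar\Lambda$ if $h=0$, let $h=\lin a$ if $h$ is a line, and let $a=0$ if $h=\HH$. Put
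\[
h'=\HH\quad\text{if }y\ne0,\qquad h'=\lin{a-U(\xi,\xi)}\quad\text{if }y=0.
\]
Write $p_{U,c}(h,h')$ for the resulting probability.
\end{defi}

These weights have a closed form. With $Z=1-r^{m+c}$ if $h=\HH$ and $Z=1$ otherwise,
\begin{equation}\label{eq:weights}
p_{U,c}(h,\HH)=\frac{1-r^c}{Z},\qquad p_{U,c}(h,h')=\frac{r^c\,W_U(h,h')}{Z}\quad(h'\ne\HH),
\end{equation}
where $W_U$ is given by the table
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
(h,h')&\tO&\tU&\tS\\ \hline
(0,0)&r&t&1\\
(0,\lin b)&\frac12(1-r)&1-t&\\
(\lin a,0)&r-r\eta+\eta_{-a}&t\beta_m&\\
(\lin a,\lin b)&\frac12\big(1-r+r\eta-\eta_{-a}-\eta_b+r^{-1}\eta_{-a,b}\big)&1-t\beta_m&\\
(\HH,0)&r+(1-r)\eta-r^m&t\beta_m\beta_{m-1}&1-r^m\\
(\HH,\lin b)&\frac12(1-r)\big(1-\eta+r^{-1}\eta_b\big)&(1-t)\beta_m&
\end{array}
\]
Here $a,b\neq0$ and $\beta_m=1-(-t)^m$. For a symmetric form $V$ put $\eta(V)=0$ if $\dim V$ is odd, and otherwise $\eta(V)=\pm r^{\dim V/2}$, with sign $+$ exactly when $V$ is hyperbolic. Then $\eta,\eta_{-a},\eta_b,\eta_{-a,b}$ are its values at $U$, $U\perp\lin{-a}$, $U\perp\lin b$ and $U\perp\lin{-a}\perp\lin b$.

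\begin{defi}\label{def:path}
For a sequence of labels $h_0=0,h_1,h_2,\ldots$, say that level $k$ is \emph{resting} if $h_k$ is a line and level $k-1$ is not resting. The sequence is a \emph{path} from $A\in H_n$ to $A'\in H_{n+1}$ if
\begin{equation}\label{eq:path}
\begin{aligned}
&X_k(A')\cong X_k(A)\text{ and }h_{k+1}=h_k&&\text{at resting levels},\\
&X_k(A')\perp h_k\cong X_k(A)\perp h_{k+1}&&\text{at all other levels}.
\end{aligned}
\end{equation}
In the second line both labels are read in the type of level $k$.
\end{defi}

Thus a line produced at level $k$ skips level $k+1$ and is used at level $k+2$, which has the same type. By Witt cancellation, \eqref{eq:path} determines $h_{k+1}$ from $h_k$, so there is at most one path from $A$ to $A'$.

\begin{thm}\label{thm:tame}
In every tame class, the joint law of the corners is given by \eqref{eq:markov}, where
\begin{equation}\label{eq:main}
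K(A,A')=\prod_{k\ge0\text{ not resting}}p_{X_k(A),\,n_{k+1}(A)}(h_k,h_{k+1})
\end{equation}
if there is a path $(h_k)$ from $A$ to $A'$, and $K(A,A')=0$ otherwise.
\end{thm}

The theorem is also a sampling algorithm using only arithmetic in $\F$: draw $h_1,h_2,\ldots$ by Definition \ref{def:rule} and read off the next corner from \eqref{eq:path}.

For unramified Hermitian matrices the result can be stated with partitions alone. Let $\la$ and $\mu$ be partitions with $n$ and $n+1$ parts, zeros allowed. For $k\ge0$ put $\la_k'=\#\{i:\la_i\ge k\}$, $m_k(\la)=\la'_k-\la'_{k+1}$ and $d_k=1+\la'_k-\mu'_k$. Call $(\la,\mu)$ \emph{admissible} if all $d_k\in\{0,1,2\}$ and each finite maximal run of $1$'s in $(d_k)$ has even length. The resting levels are the first, third, fifth, \dots\ of each maximal run of $1$'s. Write $W_m(d,d')$ for the entry in column $\tU$ above with $\dim h=d$ and $\dim h'=d'$.

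\begin{cor}\label{cor:her}
Let $F$ have any characteristic.
\begin{enumerate}
\item In the unramified Hermitian case, $(\SN(A_j))_j$ is a Markov chain. The probability of a step from $\la$ to $\mu$ is $0$ unless $(\la,\mu)$ is admissible, and then it is
\begin{equation}\label{eq:partition}
\prod_{\substack{k\text{ not resting}\\ d_{k+1}\ne2}}r^{\la'_{k+1}}\,W_{m_k(\la)}(d_k,d_{k+1}),
\end{equation}
with $r=t^2$ and $\beta_m=1-(-t)^m$.
\item The alternating and Hermitian laws computed in \cite[Theorems 1.2 and 1.3]{SVP} in characteristic zero are the same in every characteristic, including $2$.
\end{enumerate}
\end{cor}

Corollary \ref{cor:back} gives the corresponding product formula for corners of an invariant matrix of prescribed congruence class.

\subsection{Residue characteristic two.}
In a wild class the Jordan blocks are not unique and residue forms do not classify. The product formula survives with matrices in place of numbers.

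\begin{thm}\label{thm:wild}
For every wild class there are constants $e$ and $C$ with the following property. Let $A=B_0\perp B_1\perp\cdots\in H_n$ and $A'\in H_{n+1}$ be nonsingular, and let $\mu_1$ be the largest singular number of $A'$. Then
\begin{equation}\label{eq:wild}
K(A,A')=\mathbf u\,\cM_0\cM_1\cdots\cM_{\mu_1+2}\,\one,
\end{equation}
where $\one$ is a column of ones, and the probability vector $\mathbf u$ and nonnegative matrices $\cM_k$ of \eqref{eq:transfer} have size at most $C$. The matrix $\cM_k$ is determined by the blocks $B_l$ with $k-1\le l\le k+4e$, by $n_k(A)$ and $n_k(A')$, and by the phases of certain Gauss sums of $A'$ and of $B_0\perp\cdots\perp B_{k-1}$.

For symmetric matrices over $\Z_2$, formula \eqref{eq:wild} holds with the $4\times4$ matrices of Proposition \ref{prop:Z2}.
\end{thm}

In wild classes the corners are almost surely nonsingular, so Theorems \ref{thm:tame} and \ref{thm:wild} give the joint law in every class. Beyond $\Z_2$ our constant $C$ is large, and we have not tried to minimize it or to tabulate the matrices.

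One might hope that the dyadic complications disappear when only singular numbers are recorded, as they do for one symmetric matrix \cite{CKLPW}. This is true for two consecutive corners and false for three.

\begin{thm}\label{thm:sym}
Let $A_1,A_2,\ldots$ be the corners of a Haar symmetric matrix over the integers of any non-archimedean local field $F$, characteristic $2$ allowed.
\begin{enumerate}
\item For odd $q$, the probability $\bP(\SN(A_j)=\la^{(j)},\,1\le j\le n)$ is a polynomial in $t$ whose coefficients are rational and depend only on the partitions $\la^{(j)}$.
\item For every $F$, the probability $\bP(\SN(A_{n+1})=\mu\mid\SN(A_n)=\la)$ vanishes unless $(\la,\mu)$ is admissible. It is then \eqref{eq:partition} with $r=t$, with $\beta_m=1-t^m$ for even $m$, and with $\beta_m=1$ for odd $m$.
\item For $L\ge1$ let $\cE_1=\{v(A_1)\ge2L\}$, $\cE_2=\{\SN(A_2)=(L,L)\}$, and let $\cE_3$ be the event that $\SN(A_3)=(j,0,0)$ for some $j\ge2L$. Then
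\[
q^L\,\bP(\cE_3\mid\cE_2)=1-t^2,\qquad
\lim_{L\to\infty}q^L\,\bP(\cE_3\mid\cE_1\cap\cE_2)=2(1-t)\,q^{v(2)}.
\]
Hence, for given $q$, the joint law of three corners determines $v(2)\in\{0,1,\ldots,\infty\}$.
\end{enumerate}
\end{thm}

Part (3) also shows that the singular numbers of symmetric corners are never Markov, as stated for $\Z_p$ in \cite{Lvov}.

\subsection{Plan of paper.}
Section \ref{sec:prelim} collects facts on forms. Section \ref{sec:elim} describes the elimination procedure common to all classes. Sections \ref{sec:tame} and \ref{sec:wild} treat the tame and wild classes, and Section \ref{sec:sym} proves Theorem \ref{thm:sym} and gives examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Non-archimedean matrix background.}
In a wild class there is a central $\theta\in D$ with $\theta+\theta^*=1$. Indeed, one may take $\theta=1/2$ unless $\operatorname{char}F=2$, and in that case $D$ is a separable quadratic extension. Fix such a $\theta$ and an integer $e\ge1$ with $v(\theta)\ge-e$. In a tame class put $e=0$. In both cases
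\begin{equation}\label{eq:trace}
\Lambda^{k+e}\subset\Tr(\fp^k)\qquad(k\in\Z).
\end{equation}
For wild classes this follows from $a=\Tr(a\theta)$, $a\in\Lambda$. For tame classes the same identity holds with an integral $\theta$: take $1/2$ if $q$ is odd, and otherwise an element of $\cO$ with $\theta+\bar\theta=1$. In the latter case $\Lambda$ is $F$, or $\pi^{-1}F$ for the twisted involution, unless the class is alternating, where $\Lambda=0$ and there is nothing to prove.

In a tame class, if $B$ is $k$-modular then $U=\pi^{-k}B$ satisfies $U=\eps\delta^k\pi^{-k}U^*\pi^k$. Reducing this identity and \eqref{eq:trace} modulo $\fp$ gives the types in the table and identifies $\Lambda^k/\Lambda^{k+1}$ with $\bar\Lambda$. For quaternions one uses that $a\mapsto\bar a$ and $a\mapsto\pi^{-1}a\pi$ both induce $a\mapsto a^q$ on $\F$.

If $B$ is $k$-modular and $v(C)\ge k$, the change of basis $\left(\begin{smallmatrix}1&-B^{-1}C\\0&1\end{smallmatrix}\right)$ is integral and gives
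\begin{equation}\label{eq:schur}
\begin{pmatrix}B&C\\ \eps C^*&M\end{pmatrix}\cong B\perp(M-\eps C^*B^{-1}C).
\end{equation}
The next lemma is classical \cite{OM,Jac62}; we include a proof covering all our classes.

\begin{lemma}\label{lem:jordan}
Every form is congruent to a sum of modular forms of size at most $2$ and a zero form. The numbers $m_k(A)$ are congruence invariants. In a tame class, $A,A'\in H_n$ are congruent if and only if $X_k(A)\cong X_k(A')$ for all $k$.
\end{lemma}

\begin{proof}
If $A\neq0$, some principal block of size $1$ or $2$ is $v(A)$-modular. Split it off by \eqref{eq:schur} and repeat. The $m_k(A)$ are the multiplicities in the Smith normal form.

Now let the class be tame. On $\{x\in\cO^n:v(Ax)\ge k\}$ the pairing $x^*Ay$ takes values in $\fp^k$. Its reduction modulo $\fp^{k+1}$, divided by the radical, is $X_k(A)$, which is therefore an invariant. Conversely, let $B,B'$ be $k$-modular with isometric residue forms. After lifting an isometry we have $v(B'-B)\ge l$ for some $l>k$. By \eqref{eq:trace}, $B'-B=Y+\eps Y^*$ with $v(Y)\ge l$. For $g=1+B^{-1}Y$ we get $v(B'-g^*Bg)\ge2l-k>l$. Iteration converges to a congruence.
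\end{proof}

\begin{lemma}\label{lem:haar}
Let $A$ be Haar on the forms of size $n$ with $v(A)\ge k$, conditioned on $n_{k+1}(A)=c$. Its congruence class is distributed as that of $B\perp M$, where $B$ and $M$ are independent, $B$ is Haar conditioned to be $k$-modular of size $n-c$, and $M$ is Haar on the forms of size $c$ with $v(M)\ge k+1$.
\end{lemma}

\begin{proof}
By invariance we may condition on the radical of $A$ modulo $\fp^{k+1}$ being spanned by the last $c$ basis vectors. The blocks $B,C,M$ in \eqref{eq:schur} are then independent and Haar, subject to $B$ being $k$-modular and $v(C),v(M)\ge k+1$. Subtracting $\eps C^*B^{-1}C$ does not change the conditional law of $M$.
\end{proof}

\begin{lemma}\label{lem:hensel}
Let $B$ be $k$-modular of size $m$, let $v(\xi_0)=0$, and let $\xi$ be Haar on $\xi_0+(\fp^{e+1})^m$. The law of $\xi^*B\xi$ is invariant under translation by $\Lambda^{k+2e+1}$.
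\end{lemma}

\begin{proof}
Choose $z\in\cO^m$ with $v(\xi_0^*Bz)=k$, and write $z^*Bz=\Tr(b)$ with $v(b)\ge k-e$. If $u$ is independent and Haar on $\fp^{e+1}$, then $\xi+zu$ has the law of $\xi$. With $a=\xi^*Bz$, which has valuation $k$,
\[
(\xi+zu)^*B(\xi+zu)=\xi^*B\xi+\Tr(au+u^*bu).
\]
The map $u\mapsto a^{-1}u^*bu$ strictly contracts distances on $\fp^{e+1}$. So $u\mapsto u+a^{-1}u^*bu$ is an isometry of $\fp^{e+1}$ and preserves Haar measure. Given $\xi$, the last term is therefore Haar on $\Tr(\fp^{k+e+1})$, which contains $\Lambda^{k+2e+1}$ by \eqref{eq:trace}.
\end{proof}

\subsection{Forms over finite fields.}

\begin{lemma}
The weights of Definition \ref{def:rule} are given by \eqref{eq:weights} and the table following it.
\end{lemma}

\begin{proof}
Let $\nu(a)=r^m\#\{\xi:U(\xi,\xi)=a\}$ for $a\in\bar\Lambda$. Formula \eqref{eq:weights} holds with
\[
W_U(0,h')=\sum_{b'}|\bar\Lambda|^{-1},\quad W_U(\lin a,h')=\sum_{b'}\nu(a-b'),\quad W_U(\HH,h')=\sum_{b'}\nu(-b')-r^m\one_{h'=0},
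\]
where the sums run over $b'\in\bar\Lambda$ with $\lin{b'}=h'$. In type $\tS$ we have $\nu(0)=1$. In type $\tU$, the average over $\F$ of a nontrivial character of the norm is $-t$, so Fourier inversion gives $\nu(a)=t+(-t)^m(\one_{a=0}-t)$. In type $\tO$, by \cite[Theorems 6.26 and 6.27]{LN},
\[
\nu(0)=r+(1-r)\eta,\qquad\nu(a)=r-r\eta+\eta_{-a}\quad(a\ne0).
\]
Every entry follows by substitution except $(\lin a,\lin b)$ in type $\tO$. Let $\chi$ be the quadratic character of $\F$. For even $m$ that entry is $\frac12(1-r)(1-\eta)+\frac12(1+\chi(ab))\eta$, and $\chi(ab)\eta=r^{-1}\eta_{-a,b}$. For odd $m$ use $\eta_x=\chi(x)\eta_1$ and
\[
\sum_{b'}\chi(b'-a)=\frac12\sum_{x\ne0}(1+\chi(bx))\chi(x-a)=-\frac12\big(\chi(-a)+\chi(b)\big).\qedhere
\]
\end{proof}

\section{Adding a row and a column}\label{sec:elim}

In this section the class is arbitrary. In a wild class a label records only its dimension. Fix $A$ equal to the right side of \eqref{eq:jordan}. Let $B_{<k}$ be the sum of its blocks of level less than $k$, and $B_{\ge k}$ the sum of the others, including the zero block.

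\subsection{The elimination.}
Let $A^+=N(A,w_0,s_0)$ and $h_0=0$. We define $(h_k,w_k,s_k)$ recursively, with $w_k$ indexed by the rows of $B_{\ge k}$. Write $w_k=(x_k,y_k)$, where $x_k$ is the part belonging to $B_k$, and put
\begin{equation}\label{eq:sprime}
s_k'=s_k-\eps x_k^*B_k^{-1}x_k=s_k-\xi_k^*B_k\xi_k,\qquad\xi_k=B_k^{-1}x_k.
\end{equation}
An empty vector has valuation $\infty$. Then $(h_{k+1},w_{k+1},s_{k+1})$ is given by the first applicable row below.
\[
\begin{array}{cl|ccc}
&&h_{k+1}&w_{k+1}&s_{k+1}\\ \hline
\text{(a)}&\text{level $k$ is resting}&h_k&y_k&s_k'\\
\text{(b)}&v(y_k)=k&\HH&y_k\pi&\pi^*s_k'\pi\\
\text{(c)}&v(s_k')=k&\text{a line}&y_k\pi&\pi^*s_k'\pi\\
\text{(d)}&\text{otherwise}&0&y_k&s_k'
\end{array}
\]
In a tame class the line in (c) is the residue form of $(s_k')$. We call steps (b) and (c) \emph{rescalings}. A level whose label is a line and which is not resting is \emph{active}. So levels are of four \emph{kinds}, and by induction
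\begin{equation}\label{eq:kinds}
\begin{array}{l|cccc}
&h_k=0&h_k=\HH&\text{resting}&\text{active}\\ \hline
v(w_k)&\ge k&=k&\ge k+1&\ge k\\
v(s_k)&\ge k&\ge k+1&=k+1&=k
\end{array}
\end{equation}
Put $N_k=N(B_{\ge k},w_k,s_k)$ and $N_k'=N(B_{\ge k+1},y_k,s_k')$. Then $v(N_k)\ge k$, and $N_k\cong B_k\perp N_k'$ by \eqref{eq:schur}. The form $N_{k+1}$ equals $N_k'$ in steps (a) and (d). In a rescaling it is obtained from $N_k'$ by multiplying the last basis vector by $\pi$.

\begin{lemma}\label{lem:rescale}
If step $k$ is a rescaling, then $N_k'\cong E_k\perp R$ and $N_{k+1}\cong\tilde E_k\perp R$ with the same $R$. Here $E_k$ is $k$-modular of size $\dim h_{k+1}$, and $\tilde E_k$ is modular of level $k+1$ in step (b) and $k+2$ in step (c). The forms $E_k,\tilde E_k$ are congruent over $D$. In a tame class both have residue form $h_{k+1}$.
\end{lemma}

\begin{proof}
In (b), change the basis of $B_{\ge k+1}$ so that $y_k=(\pi^k,0,\ldots,0)^T$. Let $E_k$ and $\tilde E_k$ be the blocks of $N'_k$ and $N_{k+1}$ on the first and last basis vectors. The first diagonal entry of $E_k$ lies in $\fp^{k+1}$, and the second diagonal entry of $\tilde E_k$ lies in $\fp^{k+2}$. Their off-diagonal entries have valuations $k$ and $k+1$. So they are modular of the stated levels. In a tame class their residue forms are nondegenerate planes with an isotropic vector, hence hyperbolic.

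In (c), take $E_k=(s_k')$ and $\tilde E_k=(\pi^*s'_k\pi)$. In a tame class, if $s_k'=\delta^{\lfloor k/2\rfloor}\pi^ka$, then the two residue forms are given by $a$ and $\pi^{-1}a\pi$. Modulo $\fp$ the latter is $a$ or $a^q$, so they are isometric.

In both cases the remaining entries in the rows of $E_k$ or $\tilde E_k$ have valuation at least the level of that block, so \eqref{eq:schur} splits it off. The two Schur complements are equal, because $C^*B^{-1}C$ is unchanged by $(B,C)\mapsto(g^*Bg,g^*C)$ for any $g$ invertible over $D$.
\end{proof}

\begin{prop}\label{prop:path}
We have $n_k(A^+)=n_k(A)+1-\dim h_k$ for all $k\geq 0$. In a tame class, $(h_k)$ is the path from $A$ to $A^+$.
\end{prop}

\begin{proof}
Let $E_i,\tilde E_i$ be empty if step $i$ is not a rescaling. Then $N_i\perp\tilde E_i\cong B_i\perp E_i\perp N_{i+1}$ for all $i$, and so
\[
A^+\perp\tilde E_0\perp\cdots\perp\tilde E_k\cong B_{<k+1}\perp E_0\perp\cdots\perp E_k\perp N_{k+1}.
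\]
Compare the Jordan blocks of level $k$, to which $N_{k+1}$ contributes nothing. If level $k$ is resting, no $E_i$ or $\tilde E_i$ contributes. Otherwise the $\tilde E_i$ contribute $h_k$ and the $E_i$ contribute $h_{k+1}$. This proves \eqref{eq:path} in a tame class. In every class it gives $m_k(A^+)+\dim h_k=m_k(A)+\dim h_{k+1}$, and summing gives the first claim.
\end{proof}

\subsection{The law of the elimination.}
Let $\sigma_k$ be the class of $s_k$ modulo $\fp^{k+2e}$ if $h_k=0$, modulo $\fp^{k+2e+2}$ if level $k$ is resting, and modulo $\fp^{k+2e+1}$ otherwise. Let $\cF_k$ be the $\sigma$-field generated by $h_i,\sigma_i$ for $i\le k$ and by $x_i$ modulo $\fp^{i+e+1}$ for $i<k$.

\begin{prop}\label{prop:law}
Conditionally on $\cF_k$, the variables $w_k$ and $s_k$ are independent, and $w_k$ is Haar on the set specified in \eqref{eq:kinds}. If $h_k=0$, then $s_k$ is conditionally Haar on its coset of $\Lambda^{k+2e}$.
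\end{prop}

\begin{proof}
This holds for $k=0$. Assume it for $k$, and condition also on whether $v(y_k)=k$, that is, on whether $h_{k+1}=\HH$. For each of the four kinds, $y_k$ is now independent of $(x_k,s_k)$, and is Haar on $\{v=k\}$ or on $\{v\ge k+1\}$. The remaining information in $\cF_{k+1}$, and also $s_{k+1}$, are functions of $(x_k,s_k)$. This proves the independence and gives the law of $w_{k+1}$.

Suppose $h_{k+1}=0$, so that $s_{k+1}=s_k'$. It suffices to show that, given $x_k$ modulo $\fp^{k+e+1}$ and before conditioning on the class of $s_k'$, the law of $s_k'$ is invariant under $\Lambda^{k+2e+1}$. If $h_k=0$, this is inherited from $s_k$. Otherwise we must have $v(x_k)=k$: for $h_k=\HH$ because $v(w_k)=k<v(y_k)$, and at an active level because $v(s_k)=k<v(s_k')$. Then $v(\xi_k)=0$, and Lemma \ref{lem:hensel} applies to \eqref{eq:sprime}.
\end{proof}

\section{The tame classes}\label{sec:tame}

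\begin{proof}[Proof of Theorem \ref{thm:tame}]
Apply Proposition \ref{prop:law} with $e=0$ at a level $k$ which is not resting. Given $\cF_k$, the reduction of $(\xi_k,\pi^{-k}y_k)$ is uniform, conditioned to be nonzero if $h_k=\HH$. The reduction $a$ of $\delta^{\lfloor k/2\rfloor}\pi^{-k}s_k$ is independent of it. It is uniform on $\bar\Lambda$ if $h_k=0$, represents $h_k$ if that is a line, and is $0$ if $h_k=\HH$. By \eqref{eq:sprime}, the corresponding reduction of $s_k'$ is $a-X_k(A)(\xi_k,\xi_k)$. Steps (b)--(d) are therefore the rule of Definition \ref{def:rule}.

So $(h_k)$ takes any given sequence of values with probability \eqref{eq:main}. By Proposition \ref{prop:path}, Witt cancellation and Lemma \ref{lem:jordan}, we have $A^+\cong A'$ exactly when $(h_k)$ is a path from $A$ to $A'$, and there is at most one such path.
\end{proof}

Write $\bP_n(A)=\bP(A_n\cong A)$.

\begin{cor}\label{cor:back}
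In a tame class, let $A'\in H_{n+1}$ satisfy $\bP_{n+1}(A')>0$, and let $g$ be Haar on $\GL_{n+1}(\cO)$. The $n\times n$ corner of $g^*A'g$ is congruent to $A$ with probability $\bP_n(A)K(A,A')/\bP_{n+1}(A')$. If $A$ has corank $c$, and $m_k=m_k(A)$, $n_k=n_k(A)$, then
\begin{equation}\label{eq:marginal}
\bP_n(A)=\frac{|\GL_n(\F)|}{|\GL_c(\F)|}\prod_{k\ge0}\frac{r^{m_kn_{k+1}+\binom{n_k}2}}{|\Lambda^k/\Lambda^{k+1}|^{n_k}\,|\Aut X_k(A)|}.
\end{equation}
\end{cor}

\begin{proof}
Conditioned on $A_{n+1}\cong A'$, the matrix $A_{n+1}$ has the law of $g^*A'g$, so the first claim is Bayes' rule. By Lemma \ref{lem:haar}, $\bP_n(A)$ is the product over $k$ of the proportion of forms on $\F^{n_k}$, of the type of level $k$, which are isometric to $X_k(A)\perp0$. There are $r^{-\binom{n_k}2}|\Lambda^k/\Lambda^{k+1}|^{n_k}$ forms in all. The stabilizer of this one in $\GL_{n_k}(\F)$ has order $|\Aut X_k(A)|\,|\GL_{n_{k+1}}(\F)|\,r^{-m_kn_{k+1}}$. The orders of the general linear groups telescope.
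\end{proof}

For symmetric matrices, \eqref{eq:marginal} is Kovaleva's formula \cite{Kov}.

\begin{proof}[Proof of Corollary \ref{cor:her}]
Forms of type $\tU$ are classified by dimension. So a path exists exactly when $(\la,\mu)$ is admissible, and then $\dim h_k=d_k$. Whenever $h_{k+1}=\HH$, the numerator $1-r^{\la'_{k+1}}$ at level $k$ cancels $Z$ at level $k+1$. This happens only finitely often, and \eqref{eq:partition} remains.

In both classes of part (2), congruence classes are determined by singular numbers, and \eqref{eq:main} and \eqref{eq:marginal} depend on $F$ only through $q$. Every $q$ occurs in characteristic zero. Negative singular numbers, which are allowed in \cite[Theorem 1.3]{SVP}, are removed by multiplying by a power of $\pi$.
\end{proof}

\section{The wild classes}\label{sec:wild}

\subsection{Gauss sums.}
Fix a wild class. Let $\psi$ be the composition of the reduced trace $D\to F$ with a nontrivial character of $F$; for commutative $D$ this means the field trace. Then $\psi(ab)=\psi(ba)$ and $\psi(a^*)=\psi(a)$. Let $\fp^\gamma$ be the largest fractional ideal on which $\psi$ is trivial. For forms $T,M$ of equal size put $\psi_T(M)=\psi(\theta\tr(TM))$. Since $\theta+\theta^*=1$,
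\begin{equation}\label{eq:polar}
\psi_T(Y+\eps Y^*)=\psi(\tr(TY))
\end{equation}
for every square matrix $Y$. In particular the underlying $F$-bilinear pairing is nondegenerate, so the $\psi_T$ are all the characters of the space of forms of a given size. For $M$ of size $m$ and $T$ of size $i$, define
\[
G_T(M)=\int_{\Mat_{m\times i}(\cO)}\psi_T(Y^*MY)\,dY,\qquad\Gamma_T(M)=\ph G_T(M),
\]
where $dY$ is Haar probability measure, $\ph z=z/|z|$ and $\ph0=0$. In each of $T$ and $M$, both quantities are congruence invariants and are multiplicative under $\perp$.

A \emph{test of level $j$} is a $(\gamma-j)$-modular form $T$ of size $1$ or $2$. For such $T$ the integrand is $1$ if $v(M)\ge j+e$. Part (1) of the next lemma is the usual invariance of the Weil index \cite{Weil}.

\begin{lemma}\label{lem:gauss}
\begin{enumerate}
\item Let $T$ be a test of level $j$. If $E,\tilde E$ are modular of levels at most $j-e$ and congruent over $D$, then $\Gamma_T(E)=\Gamma_T(\tilde E)$.
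\item Let $M,M'\in H_n$ be nonsingular with the same singular numbers $\mu$. If $\Gamma_T(M)=\Gamma_T(M')$ for all tests of levels $-e<j\le\mu_1+e+1$, then $M\cong M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi(Y)=\psi_T(Y^*MY)$. By \eqref{eq:polar}, $\phi(Y+Z)=\phi(Y)\phi(Z)\kappa(Y,Z)$ with $\kappa(Y,Z)=\psi(\tr(TY^*MZ))$. If $T$ is a test of level $j$, the annihilator under $\kappa$ of the lattice $\mathcal L$ of integral matrices is $\mathcal L^\perp=\{Z:v(MZ)\ge j\}$.

(1) Let $M$ be modular of level $l\le j-e$. Then $\mathcal L^\perp=\{v(Z)\ge j-l\}\subset\mathcal L$. On $\mathcal L^\perp$ we have $v(\theta TZ^*MZ)\ge\gamma+j-l-e\geq\gamma$, so $\phi=1$ there. Averaging over translations by $\mathcal L^\perp$ shows that $\phi$ has the same integral over $\mathcal L$ as over any larger lattice. So $\Gamma_T(M)$ is the phase of the integral over any sufficiently large lattice, which is unchanged by a linear change of variables.

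(2) The argument for (1), with the change of variables $Y\mapsto Y\pi$, shows that $\Gamma_T(M)=\Gamma_{\pi T\pi^*}(M)$ when $T$ has level $j\ge\mu_1+e+2$, and likewise for $M'$. The test $\pi T\pi^*$ has level $j-2$. Tests of level at most $-e$ give $1$. Hence $\Gamma_T(M)=\Gamma_T(M')$ for all tests.

Next, $|G_T(M)|^2=\int_{\mathcal L\cap\mathcal L^\perp}\phi$, and $\phi$ is a character of $\mathcal L\cap\mathcal L^\perp$. So $|G_T(M)|^2$ is either $0$ or the volume of this group, which depends only on $T$ and $\mu$. Thus $G_T(M)=G_T(M')$ for all tests, and by Lemma \ref{lem:jordan} for all forms $T$ of size $n$. By Fourier inversion, $Y^*MY$ and $Y^*M'Y$ have the same law for $Y$ Haar on $\Mat_n(\cO)$. Comparing supports gives $M'=Y^*MY$ for some integral $Y$. The cokernels of $M$ and $M'$ have the same finite length, so $Y\in\GL_n(\cO)$.
\end{proof}

\subsection{Transfer matrices.}
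Return to the elimination of Section \ref{sec:elim}, with $A$ nonsingular. We \emph{attach} a test of level $j>-e$ to the level $k=\max(0,j-e+1)$; in particular $j\le k+e-1$. Let $N_k^\flat=N_k$ if $h_k=0$. Otherwise let $N_k^\flat$ be obtained from $N_k$ by multiplying the last basis vector by $\pi^{-1}$.

\begin{lemma}\label{lem:track}
If $T$ is attached to $k$, then $\Gamma_T(A^+)=\Gamma_T(B_{<k})\,\Gamma_T(N_k^\flat)$.
\end{lemma}

\begin{proof}
This is trivial for $k=0$, so let $k-1=j-e$. We pass from $A^+$ to $N_k$ by splitting off $B_0,\ldots,B_{k-1}$ and replacing certain $E_i$ by $\tilde E_i$. By Lemma \ref{lem:gauss}(1), a replacement preserves $\Gamma_T$ when $\tilde E_i$ has level less than $k$. This covers all replacements if $h_k=0$, and all but the last if $h_k\ne0$.

In the latter case omit the last rescaling. If it was step $k-1$, we are left with $N_k^\flat$. Otherwise it was step $k-2$ and level $k-1$ is resting. Then $v(w_{k-1}\pi^{-1})\ge k-1$, so \eqref{eq:schur} still splits $B_{k-1}$ from $N_{k-1}^\flat$, again leaving $N_k^\flat$.
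\end{proof}

We summarize the vector $x_l$ by the function
\[
f_l(T,b)=\int\psi_T(Y^*B_lY)\,\psi(\tr(Y^*x_lb))\,dY.
\]
Here $Y$ runs over integral matrices, $T$ is a form of size $1$ or $2$, $b$ is a row vector of the same size, and $v(T),v(b)\ge\gamma-l-e$. Define the \emph{state}
\[
\omega_k=(\text{kind of level }k,\ \sigma_k,\ f_{k-1}),
\]
omitting the last entry when $k=0$.

\begin{lemma}\label{lem:finite}
The sequence $(\omega_k)$ is a Markov chain. The number of possible values of $\omega_k$ is bounded by a constant depending only on the class.
\end{lemma}

\begin{proof}
The function $f_k$ depends only on $x_k$ modulo $\fp^{k+e}$, so the states are adapted to $(\cF_k)$. The state $\omega_{k+1}$ is determined by the kind of level $k$, by whether $v(y_k)=k$, by $x_k$ modulo $\fp^{k+2e+2}$, and by $s_k$ modulo $\fp^{k+2e+1}$ (modulo $\fp^{k+2e+2}$ at a resting level). By Proposition \ref{prop:law}, the law of these data given $\cF_k$ depends only on the kind and on $\sigma_k$. This proves the Markov property. It also expresses the transition probabilities as proportions of residue classes, depending only on $B_k$ and $n_{k+1}(A)$.

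There are boundedly many $\sigma_k$. The value $f_l(T,b)$ depends only on $T$ modulo $\fp^{\gamma-l+e}$ and $b$ modulo $\fp^{\gamma-l}$, so $f_l$ is a function on a set of bounded size. It remains to bound the number of its possible values at a given $T$.

Use the notation in the proof of Lemma \ref{lem:gauss} with $M=B_l$. These values have the form $\int_{\mathcal L}\phi\alpha$ for characters $\alpha$ of $\mathcal L$, and the integrands take values in the finite group $\psi(\fp^{\gamma-2e})$. If the integral is nonzero, then $\phi\alpha$ is trivial on $\mathcal L\cap\mathcal L^\perp$. If this happens for $\alpha$ and $\alpha_0$, then $\alpha=\alpha_0\kappa(\cdot,Z)$ for some $Z\in\mathcal L$. Translating by $Z$ gives $\int\phi\alpha=(\phi\alpha_0)(Z)^{-1}\int\phi\alpha_0$. So the nonzero values lie in one coset of $\psi(\fp^{\gamma-2e})$.
\end{proof}

\begin{lemma}\label{lem:window}
If $T$ is attached to $k$, then $\Gamma_T(N_k^\flat)$ is a function of $\Omega_k=(\omega_k,\ldots,\omega_{k+4e})$.
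\end{lemma}

\begin{proof}
Let $T$ have level $j$. For $l\ge k$ let $\rho_l$ be the number of rescalings among steps $k,\ldots,l-1$. It counts the levels in $(k,l]$ which are resting or have label $\HH$. The part of $w_k$ belonging to $B_{\ge l}$ is $w_l\pi^{-\rho_l}$. By \eqref{eq:polar},
\begin{equation}\label{eq:window}
G_T(N_k^\flat)=\int\psi_T(\tau^*s_k\tau)\prod_{l\ge k}f_l(T,\pi^{-\rho_l}\tau T)\,d\tau,
\end{equation}
where the row $\tau$ is averaged over $\{v\ge0\}$ if $h_k=0$ and over $\{v\ge-1\}$ otherwise. The arguments lie in the domain of $f_l$ because $\rho_l\le l-k$ and $j\le k+e-1$. The same bound on $j$ shows that the first factor depends on $s_k$ only through $\sigma_k$.

For $l>k+2e$, the quadratic terms in $f_l,f_{l+1},\ldots$ are trivial. The product of these factors is therefore the indicator of
\begin{equation}\label{eq:tail}
v(w_l)-\rho_l+v(\tau)\ge j.
\end{equation}
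If $h_l=\HH$ for some $k+2e<l\le k+4e$, then $v(w_l)=l$, and \eqref{eq:tail} depends only on $\tau$ and the kinds in $\Omega_k$. If there is no such $l$, then $\rho_{k+4e}\le3e$, since two consecutive levels cannot both be resting. At $l=k+4e$ the left side of \eqref{eq:tail} is then at least $k+e-1\ge j$, so the indicator is $1$. In either case \eqref{eq:window} is expressed through $\Omega_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}, general case]
Let $I_k(\Omega_k)$ be the indicator of the conditions
\[
\dim h_k=1+n_k(A)-n_k(A'),\qquad\Gamma_T(B_{<k})\Gamma_T(N_k^\flat)=\Gamma_T(A')\ \text{ for all $T$ attached to $k$}.
\]
It is well defined by Lemma \ref{lem:window}. By Proposition \ref{prop:path}, the first conditions for $k\le\mu_1+2$ say that $\SN(A^+)=\SN(A')$. The tests attached to these $k$ are those of levels $-e<j\le\mu_1+e+1$. By Lemmas \ref{lem:gauss}(2) and \ref{lem:track}, $A^+\cong A'$ if and only if $I_0=\cdots=I_{\mu_1+2}=1$.

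By Lemma \ref{lem:finite}, $(\Omega_k)$ is a Markov chain with boundedly many states at each level. Hence \eqref{eq:wild} holds with
\begin{equation}\label{eq:transfer}
\mathbf u(\Omega)=\bP(\Omega_0=\Omega),\qquad\cM_k(\Omega,\Omega')=I_k(\Omega)\,\bP(\Omega_{k+1}=\Omega'\mid\Omega_k=\Omega).
\end{equation}
The last factor is the one-step probability of $(\omega_l)$ at level $k+4e$ if the strings $\Omega,\Omega'$ agree where they overlap, and $0$ otherwise. This gives the stated dependence on $A$ and $A'$.
\end{proof}

\subsection{Symmetric matrices over $\Z_2$.}
Take $\theta=1/2$, $e=1$ and $\psi(a)=\exp(2\pi\mathrm i a)$, so that $\gamma=0$, and put $\zeta=\psi(1/8)$. The test $(2^{-k})$ is attached to $k$, and we write
\[
\Gamma_k(M)=\ph\int\psi(\xi^TM\xi/2^{k+1})\,d\xi.
\]
Let $A,A'$ be nonsingular and $B_k=2^kU_k$. By Proposition \ref{prop:path}, $K(A,A')=0$ unless $(\SN(A),\SN(A'))$ is admissible. In that case the numbers $d_k$ prescribe the kind of each level. Each kind has four \emph{local states}, the possible values of $2^{-k}\sigma_k$:
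\[
\begin{array}{c|c|c|c}
d_k=0&d_k=2&\text{resting}&\text{active}\\ \hline
0,1,2,3\bmod4&0,2,4,6\bmod8&2,6,10,14\bmod16&1,3,5,7\bmod8
\end{array}
\]
Given a local state $\sigma$ at level $k$, choose $s$ Haar in $\sigma$. Choose $(x,y)$ independently and Haar in $\Z_2^{m_k(A)}\times\Z_2^{n_{k+1}(A)}$, conditioned to be nonzero modulo $2$ if $d_k=2$ and zero modulo $2$ if the level is resting. Put $s'=s-x^TU_k^{-1}x$. The \emph{outcome} is $(1,s'/2)$ at a resting level. At other levels it is $(2,2s')$ if $y\not\equiv0\pmod 2$, and otherwise $(1,2s')$ for odd $s'$ and $(0,s'/2)$ for even $s'$. With congruences modulo $2$, and $\diag U_k$ the vector of diagonal entries, put
\[
\Phi=\ph\Big(\one[s\equiv0,\ \diag U_k\equiv0]+\zeta^s\,\one[d_k\ne0,\ x\equiv\diag U_k,\ y\equiv0]\Big).
\]

\begin{prop}\label{prop:Z2}
Let $\cM_k(\sigma,\sigma')$ be the probability that the outcome lies in $\{d_{k+1}\}\times\sigma'$ and that $\Gamma_k(A')=\Phi\,\Gamma_k(B_{<k})$. Then \eqref{eq:wild} holds with these $4\times4$ matrices and $\mathbf u=(\frac14,\frac14,\frac14,\frac14)$.
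\end{prop}

\begin{proof}
First we show that only the tests $(2^{-k})$ are needed in Lemma \ref{lem:gauss}(2). As in its proof, phases and singular numbers determine the Gauss sums. For a unit $u$, the sum for $(2^{-k}u)$ is obtained from that for $(2^{-k})$ by a Galois automorphism independent of $M$. A unimodular binary form over $\Z_2$ is diagonalizable or congruent to $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, see \cite[\S93]{OM}. For $2^{-k}$ times the first, $G_T(M)$ is the average of $\psi(2^{-k}\xi^TM\xi')$, which depends only on $\SN(M)$. For $2^{-k}$ times the second, it is the average of $\psi(2^{-k}\bar z^TMz)$ over integral vectors $z$ of the unramified quadratic extension. This depends only on $\SN(M)$ by Lemma \ref{lem:jordan} in the unramified Hermitian class.

Next, $\Gamma_k(N_k^\flat)=\Phi$ when $(x,y,s)=2^{-k}(x_k,y_k,s_k)$. If $d_k=0$, the Gauss sum is $1$ or $0$ according to whether the diagonal of $2^{-k}N_k$ is even. If $d_k\ne0$, put $B=2^{-k}B_{\ge k}$ and $w=(x,y)$. The Gauss sum is
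\[
\iint\psi\Big(\frac{\xi^TB\xi+\tau w^T\xi}2+\frac{s\tau^2}8\Big)d\xi\,d\tau=\frac14\sum_{\tau\bmod4}\zeta^{s\tau^2}\,\one[\tau w\equiv\diag B].
\]
Even and odd $\tau$ give the two terms of $\Phi$, each with the factor $\frac12$.

By Proposition \ref{prop:law}, given $\cF_k$, the next label, the next local state and $\Phi$ have the joint law described above. They are $\cF_{k+1}$-measurable. Proposition \ref{prop:path} and Lemma \ref{lem:track} now give \eqref{eq:wild} as before. This completes the proof of Theorem \ref{thm:wild}.
\end{proof}

\section{Singular numbers of symmetric corners}\label{sec:sym}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
(1) We may assume that consecutive partitions are admissible. The Witt group of $\F$ has four elements, two of each parity of dimension. To forms $M_j$ with $\SN(M_j)=\la^{(j)}$ assign the Witt classes
\[
S_k^j=[X_k(M_j)]+[X_{k-2}(M_j)]+\cdots,\qquad S^j_{-1}=S^j_{-2}=0.
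\]
This identifies the finitely many sequences of congruence classes with the arrays of prescribed parities in which $S_k^j=S_{k-2}^j$ whenever $m_k(\la^{(j)})=0$.

By induction on $k$, the relations \eqref{eq:path} for a path from $M_j$ to $M_{j+1}$ say that $S_k^{j+1}-S_k^j$ is $0$ at resting levels and $[h_{k+1}]$ at the others. Each odd Witt class contains exactly one line. So a path exists if and only if $S^{j+1}_k=S^j_k$ whenever the two have the same parity. The four forms defining $\eta,\eta_{-a},\eta_b,\eta_{-a,b}$ at level $k$ have Witt classes
\[
S_k^j-S_{k-2}^j,\qquad S_k^j-S_{k-2}^{j+1},\qquad S_k^{j+1}-S_{k-2}^j,\qquad S_k^{j+1}-S_{k-2}^{j+1}.
\]
After cancelling the factors $Z$ as in Corollary \ref{cor:her}, the probability of an array is thus a polynomial in $t$ determined by the partitions and by which entries of the array are equal. The group structure is not involved, so the sum over arrays is the same polynomial for all odd $q$.

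(2) Formula \eqref{eq:schur}, Lemma \ref{lem:haar} and the dimension count in Proposition \ref{prop:path} do not use \eqref{eq:trace}. They hold for symmetric matrices in any characteristic, with $\Lambda$ replaced by $F$. So, given $\SN(A_n)=\la$, we may take $B_k=\pi^kU_k$ with independent Haar invertible symmetric $U_k$.

Let $U$ be such a matrix of size $m\geq1$, and let $v(x)=0$. Inversion and congruence preserve the law of $U$, so $x^TU^{-1}x$ has the law of $U_{11}$. This law is invariant under translation by $\fp$ and multiplication by units. A Haar symmetric matrix of size $m$ is invertible with probability $\alpha_m=\prod_{i\le m\text{ odd}}(1-t^i)$, see \cite{MW}. By \eqref{eq:schur},
\[
\bP(v(U_{11})=0)=(1-t)\frac{\alpha_{m-1}}{\alpha_m}=\frac{(1-t)\beta_m}{1-t^m}.
\]
Hence, for $x$ Haar on $\cO^m$, the value $x^TU^{-1}x$ lies in each nonzero residue class with probability $t\beta_m$. This also holds for $m=0$.

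Run the elimination, conditioning only on the kinds. At step $k$ the block $U_k$ is independent of everything used so far. The induction of Proposition \ref{prop:law} applies with $e=0$, the translation invariance just noted replacing Lemma \ref{lem:hensel}. The transition probabilities therefore have the form \eqref{eq:weights}, with
\[
W(0,0)=t,\qquad W(1,0)=t\beta_m,\qquad W(2,1)=(1-t)\beta_m.
\]
The sums $W(d,0)+W(d,1)$ equal $1,1,1-t^m$ for $d=0,1,2$. Since $1-t^m-(1-t)\beta_m=t\beta_m\beta_{m-1}$, this is column $\tU$ with the new $\beta_m$, and \eqref{eq:partition} follows as before.

(3) On $\cE_2$ write $A_2=\pi^L\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$, and let $(x,y,s)^T$ be the last column of $A_3$. Then
\[
\det A_3=\pi^{2L}s(ac-b^2)-\pi^L(cx^2-2bxy+ay^2).
\]
So $\cE_3$ means that $v(x,y)=0$ and $cx^2-2bxy+ay^2\in\fp^L$. For fixed $(x,y)$ of valuation $0$, this expression has the law of $U_{11}$ with $m=2$, which is Haar by (2). Thus $\bP(\cE_3\mid\cE_2)=(1-t^2)t^L$.

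Given $\cE_1\cap\cE_2$, we have $a\in\fp^L$, $b$ is a unit, and $c$ is independent and Haar. The condition becomes $cx^2-2bxy\in\fp^L$. Let $z=v(2)$ be finite, let $L>2z$, and put $i=v(x)$. Jointly with $v(x,y)=0$, the value $i=0$ has probability $1-t$, and each $i\ge1$ has probability $(1-t)^2t^i$. For $i\le z$ the expression is Haar on $\fp^{2i}$, and for $i>z$ it has valuation exactly $i+z$. Therefore
\[
\bP(\cE_3\mid\cE_1\cap\cE_2)=(1-t)t^L+(1-t)^2\sum_{i=1}^zt^{L-i}+(1-t)t^{L-z}=2(1-t)t^{L-z}.
\]
In characteristic $2$ it suffices that $y$ be a unit and $v(x)\ge L/2$. The probability is then at least $(1-t)t^{\lceil L/2\rceil}$, and the limit is infinite.
\end{proof}

\subsection{Explicit examples.}

\begin{example}
In the unramified Hermitian case let $\la=(m)$ and $\mu=(m,0)$, with $m>0$ even. Then $(d_k)=(0,1,1,\ldots)$ and the odd levels are resting. In \eqref{eq:partition}, level $0$ contributes $t^2(1-t)$, each of $2,4,\ldots,m-2$ contributes $t^2$, and level $m$ contributes $1-t-t^2$. By \eqref{eq:marginal}, $\bP_1(\la)=(1-t)t^m$ and $\bP_2(\mu)=t^m(1-t)^2(1+t^2)$. Corollary \ref{cor:back} gives
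\[
\bP(\SN(A_1)=\la\mid\SN(A_2)=\mu)=\frac{t^m(1-t-t^2)}{1+t^2},
\]
the value obtained from the signed sum in the last example of \cite{SVP}.
\end{example}

\begin{example}
Over $\Z_2$ let $A=(2)$ and $A'=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $(d_k)=(0,2,1,1,\ldots)$ and all $\Gamma_k(A')=1$. In Proposition \ref{prop:Z2}, level $0$ requires $w_0$ odd and $s_0$ even. At level $1$ we have $\Phi=\zeta^{2s_0}$, which forces $s_0\equiv0\pmod4$. At level $2$ we have $\Phi=\zeta^{-1}$ and $\Gamma_2(B_1)=\zeta$, so there is no further condition. Thus $K(A,A')=1/8$. Directly, $\left(\begin{smallmatrix}2&w_0\\w_0&s_0\end{smallmatrix}\right)$ is hyperbolic exactly when $w_0$ is odd and $4\mid s_0$.
\end{example}

\appendix
\section{Comments on characteristic two}\label{app}

When $\operatorname{char}F=2$, symmetric matrices with unrestricted diagonal are not among our symmetry classes, because \eqref{eq:markov} has no content for them. Indeed, $A_{n-1}$ is almost surely nonsingular, and $\det A_n$ is then a nonconstant affine function of the last diagonal entry. Congruence preserves the determinant up to squares, and the squares have Haar measure zero in $F$. So every congruence class has probability zero. The singular numbers still have a discrete law. Parts (2) and (3) of Theorem \ref{thm:sym} apply to it, but we do not determine it for an arbitrary number of corners.

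\end{document}
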